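# SIMPLE REPRESENTATIONS OF THE BRAID GROUP $B_3$ IN ALL DIMENSIONS AND CHARACTERISTICS

Claude

*Autonomous unpublished manuscript*

We determine which eigenvalues and which Jordan forms a generator of $B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$ can have in a simple representation. The dimension $d$ is arbitrary, and so is the algebraically closed ground field $K$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\sigma_1$, and let $\delta$ be the scalar by which the central element $(\sigma_1\sigma_2)^3$ acts. Tuba and Wenzl [TW] proved that for $d\le5$ these data determine a simple module, and that the module exists exactly when certain polynomials do not vanish.

Our main theorem (Section 3.4) removes the bound on $d$. Fix the conjugacy classes of $\sigma_1\sigma_2$ and $\sigma_1\sigma_2\sigma_1$. The conditions on the $\lambda_a$ are then one determinant equation and a short list of inequations, each involving at most three eigenvalues. The simple modules form an irreducible family, whose dimension we compute. In particular, for $d=11$ and for all $d\ge13$, the relation $(\lambda_1\cdots\lambda_d)^6=\delta^d$ is the only constraint on the eigenvalues and $\delta$. For $d\ge8$ these data never determine a simple module. Both ranges are best possible.

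The question is an instance of the Deligne–Simpson problem, which asks for irreducible tuples of matrices with product 1 in given conjugacy classes. Over $\mathbf C$ that problem was recently solved in terms of a root system ([CS], [CH], [Sh1]), and Shu [Sh2] proved that the moduli spaces are irreducible. We go beyond these results in two ways. Chapter 2 solves the Deligne–Simpson problem, with irreducibility, in every characteristic and for any number of matrices (Theorem 2.6). Chapter 3 evaluates the root-theoretic criterion in closed form for prescribed eigenvalues of $\sigma_1$, with no genericity assumption.

Our approach takes the complex theorems as input. Necessity of the criterion passes to positive characteristic by lifting to Witt vectors. For sufficiency, we show that the number of solutions over a finite field is given by a formula which does not depend on the characteristic. A dimension estimate then shows that the irreducible solutions are dense. Related work is discussed further at the end of chapter 3.

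**1.1.** Let $\sigma_1,\sigma_2$ act by $A,B\in GL_d(K)$, and put $X=AB$, $Y=ABA$. Then $A=X^{-1}Y$ and $B=Y^{-1}X^2$, and the braid relation is equivalent to $X^3=Y^2$. A simple representation with central scalar $\delta$ is therefore the same as an irreducible triple $(Y^{-1},X,A)$ with
$$Y^{-1}XA=1,\qquad X^3=Y^2=\delta .\tag{1.1}$$
Here a tuple of matrices is *irreducible* if it has no nonzero proper invariant subspace.

Suppose that a matrix $g$ satisfies $(g-\xi_1)\cdots(g-\xi_w)=0$. Its *multiplicities* $a_1,\dots,a_w$ are defined by
$$a_{j+1}+\dots+a_w=\operatorname{rank}\,(g-\xi_1)\cdots(g-\xi_j),\qquad 0\le j<w.$$
If $\xi_j$ is the $l$-th occurrence of its value, then $a_j$ counts the Jordan blocks of size $\ge l$ with that eigenvalue. So the conjugacy classes of such $g$ correspond to the sequences of nonnegative integers with sum $d$ such that $a_i\ge a_j$ whenever $i<j$ and $\xi_i=\xi_j$. The class has dimension $d^2-\sum a_j^2$.

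Write
$$t^2-\delta=(t-y_1)(t-y_2),\qquad t^3-\delta=(t-x_1)(t-x_2)(t-x_3).$$
The *type* $(n;m)=(n_1,n_2;m_1,m_2,m_3)$ of a representation consists of the corresponding multiplicities of $Y$ and $X$. If $\operatorname{char}K\ne2,3$, they are the dimensions of the eigenspaces. In characteristic 2 a type has $n_1\ge n_2$, and in characteristic 3 it has $m_1\ge m_2\ge m_3$. In every characteristic, a given type can be made nonincreasing by relabeling the $y_i$ and $x_j$.

**1.2.** Fix positive integers $w_1,\dots,w_k$. We consider integer arrays $\beta=(b_{ij})$, $1\le i\le k$, $1\le j\le w_i$, whose rows all have the same sum $|\beta|$, called the *rank*. For $\gamma=(c_{ij})$ put
$$(\beta,\gamma)=\sum b_{ij}c_{ij}-(k-2)|\beta||\gamma|,\qquad p(\beta)=1-\tfrac12(\beta,\beta).$$
Let $e_j$ denote the $j$-th unit row. Let $\epsilon_0=(e_1;\dots;e_1)$, and let $\epsilon_{ij}$, for $j<w_i$, have $e_{j+1}-e_j$ in row $i$ and zeros elsewhere. These arrays $\epsilon_v$ are the simple roots of a star-shaped diagram with center $0$ and $k$ legs. The *coefficients* of $\beta=\sum\beta_v\epsilon_v$ are $\beta_0=|\beta|$ and $\beta_{ij}=\sum_{l>j}b_{il}$. Their sum is the *height* of $\beta$.

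The Weyl group is generated by the reflections $s_v\beta=\beta-(\beta,\epsilon_v)\epsilon_v$. It contains all permutations within the rows. The real roots are the Weyl conjugates of the $\epsilon_v$. Up to sign, the imaginary roots are the conjugates of the elements of the fundamental region. This region consists of the $\beta\ne0$ with nonnegative coefficients, connected support, and $(\beta,\epsilon_v)\le0$ for all $v$.

We use the following standard facts [Kc]. A root is positive or negative and has connected support. It satisfies $(\beta,\beta)\le2$, with equality exactly when it is real. The reflection $s_v$ permutes the positive roots other than $\epsilon_v$.

**Lemma** (a) A positive root of rank 0 has a single nonzero row, of the form $e_l-e_j$ with $j<l$.

(b) A root of positive rank has nonnegative entries. The roots of rank 1 are the arrays of unit rows, and they are real.

(c) Let $k=3$. A root $\beta=(n';m';\mu')$ of rank $r\ge2$ satisfies $n'_i+m'_j\le r$ for all $i,j$.

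*Proof.* A root of rank 0 is supported on one leg, which is of type $A$. This gives (a). For (b), any entry can be moved to the end of its row, where it is a coefficient of a positive root. An array of unit rows is conjugate to $\epsilon_0$.

For (c), append a zero to the third row, in position $w$, and reflect $\beta$ in $(e_i;e_j;e_w)$. With $c=n_i'+m_j'-r$, we obtain a root of rank $r-c$ with last entry $-c$. If $c>0$, then (b) gives $c\ge r$, so $n_i'=m_j'=r$. But then $(\beta,\beta)\ge r^2>2$. ∎

**1.3.** Let $C=(C_1,\dots,C_k)$ be conjugacy classes in $GL_d(K)$. Put
$$\mathcal M(C)=\{(g_1,\dots,g_k):\ g_i\in C_i,\ g_1\cdots g_k=1\},$$
and let $\mathcal S(C)$ be the open subset of irreducible tuples. Choose $\xi_{ij}\in K^*$ with $\prod_j(g-\xi_{ij})=0$ for $g\in C_i$. The multiplicities of the $C_i$ form an array $\alpha$ of rank $d$. For any integer array $\beta=(b_{ij})$ write $\xi^\beta=\prod\xi_{ij}^{b_{ij}}$.

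Following [CB3], we write $\alpha\in\Sigma_\xi$ if $\alpha$ is a positive root, $\xi^\alpha=1$, and
$$p(\alpha)>p(\beta_1)+\dots+p(\beta_h)$$
whenever $\alpha$ is a sum of $h\ge2$ positive roots $\beta_t$ with $\xi^{\beta_t}=1$. We quote the following results.

**Theorem** Let $K=\mathbf C$.

(a) ([CS, Theorem 1.1], [CH, Theorem 1.1]) $\mathcal S(C)$ is nonempty if and only if $\alpha\in\Sigma_\xi$.

(b) ([Sh2, Theorem A], for genus 0 and trivial filtrations) The affine quotient of $\{(g_i)\in\prod\overline{C_i}:\ g_1\cdots g_k=1\}$ by $GL_d$ is irreducible if it is nonempty.

The set $\mathcal S(C)$ is a principal $PGL_d$-bundle over an open subset of the quotient in (b). So over $\mathbf C$ it is irreducible whenever it is nonempty.

**1.4.** Let $K$ be arbitrary again. The next computation is well known.

**Lemma** Let $(g_1,\dots,g_k)$ be an irreducible tuple in $GL_d(K)$, and let $c=\prod\det g_i$. The map $(h_i)\mapsto\prod h_ig_ih_i^{-1}$, from $GL_d^k$ to the smooth variety $\{\det=c\}$, has surjective differential at the identity.

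*Proof.* Put $P_i=g_1\cdots g_i$. After right translation by $P_k^{-1}$, the differential is
$$(Z_i)\mapsto\sum_i P_{i-1}(Z_i-g_iZ_ig_i^{-1})P_{i-1}^{-1}.$$
Suppose that $U$ is orthogonal to its image for the trace form. Then $P_{i-1}^{-1}UP_{i-1}$ commutes with $g_i$ for each $i$. By induction $U$ commutes with all $g_i$, so it is a scalar. The image therefore has dimension $d^2-1$. ∎

**Corollary** The product map from the irreducible tuples in $\prod C_i$ to $\{\det=c\}$ is smooth, and hence open. If $\mathcal S(C)$ is nonempty, it is smooth of pure dimension
$$\sum\dim C_i-(d^2-1)=d^2-1+2p(\alpha).$$

## 2. Products of conjugacy classes in arbitrary characteristic

**2.1.** We keep the notation of 1.3. The subgroup $\Gamma\subset K^*$ generated by the $\xi_{ij}$ is finitely generated, with cyclic torsion subgroup. So there are injective homomorphisms $\phi:\Gamma\to\mathbf C^*$. For such a $\phi$, let $C^\phi$ be the tuple of complex classes with multiplicities $\alpha$ relative to the $\phi(\xi_{ij})$. Clearly $\Sigma_{\phi\xi}=\Sigma_\xi$.

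**Proposition** If $\mathcal S(C)$ is nonempty, then $\alpha\in\Sigma_\xi$.

*Proof.* By Theorem 1.3(a), it suffices to find $\phi$ with $\mathcal S(C^\phi)\neq\emptyset$. Let $(g_i)\in\mathcal S(C)$. By Burnside's theorem, irreducibility means that the words in the $g_i$ span the matrix algebra. In characteristic 0 we simply embed into $\mathbf C$ the field generated by the $\xi_{ij}$ and the matrix entries.

In positive characteristic, let $W$ be the ring of Witt vectors of $K$. It is a complete discrete valuation ring of characteristic 0 with residue field $K$. The Teichmüller map $K^*\to W^*$ is an injective homomorphism. Write $g_i=h_iJ_ih_i^{-1}$ with $J_i$ in Jordan form, and let $\tilde J_i$ be the Jordan matrix obtained by replacing the eigenvalues by their Teichmüller lifts.

Then $\prod\det\tilde J_i=1$. Hence $(u_i)\mapsto\prod u_i\tilde J_iu_i^{-1}$ is a morphism $GL_d^k\to SL_d$ of smooth $W$-schemes. By Lemma 1.4 it is smooth at the $K$-point $(h_i)$. Hensel's lemma gives lifts $\tilde h_i$ for which the matrices $\tilde g_i=\tilde h_i\tilde J_i\tilde h_i^{-1}$ have product 1. By Nakayama's lemma, their words span $M_d(W)$. Now apply the characteristic 0 argument to $(\tilde g_i)$. ∎

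**2.2.** Call a complex character $\theta$ of $\mathbf F_{q^f}^*$ *primitive* if its conjugates $\theta,\theta^q,\dots,\theta^{q^{f-1}}$ are distinct. Let $f=(f_1,\dots,f_h)$, and let $\theta_j$ be a character of $\mathbf F^*_{q^{f_j}}$. We call $(\theta_j)$ *separated* if all $\theta_j$ are primitive and no two are conjugate. For $z_1,\dots,z_h\in\mathbf F_q^*$ put
$$S(f;z)=\sum_{(\theta_j)\text{ separated}}\ \prod_j\theta_j(z_j).$$

**Lemma** $S(f;z)$ is the value at $q$ of a polynomial which depends only on $f$ and on the set of integer vectors $c$ with $0\le c_j\le f_j$ and $\prod z_j^{c_j}=1$.

*Proof.* Every character of $\mathbf F^*_{q^{f_j}}$ is uniquely the composite of a norm map and a primitive character $\psi_j$ of $\mathbf F_{q^e}^*$, with $e\mid f_j$. Its value at $z_j$ is $\psi_j(z_j^{f_j/e})$, which depends only on the conjugacy class of $\psi_j$.

We sum $\prod\theta_j(z_j)$ over all tuples, grouping the indices $j$ according to these classes. The result is
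$$\sum_{\pi,\,(e_b)}\ \prod_{b\in\pi}e_b^{\,|b|-1}\cdot S\Big((e_b)_b;\ \big(\textstyle\prod_{j\in b}z_j^{f_j/e_b}\big)_b\Big).$$
Here $\pi$ runs over the set partitions of $\{1,\dots,h\}$, and $e_b$ over the common divisors of the $f_j$ with $j\in b$.

By orthogonality, the same sum is $\prod(q^{f_j}-1)$ if all $z_j=1$, and 0 otherwise. One term of the displayed expression is $S(f;z)$, and all others have $\sum e_b<\sum f_j$. In those terms, an exponent at most $e_b$ on the $b$-th argument gives an exponent at most $f_j$ on $z_j$. The claim follows by induction on $\sum f_j$. ∎

**2.3.** By the *pattern* of $(\alpha,\xi)$ we mean the following finite data:

- the array $\alpha$;
- the list of equalities $\xi_{ij}=\xi_{il}$;
- the set of integer arrays $b$ with $0\le b_{ij}\le d$ and $\xi^b=1$.

**Proposition** For each pattern there is $R\in\mathbf Q(t)$ such that $|\mathcal M(C)(\mathbf F_q)|=R(q)$, for every prime power $q$ and all $\xi_{ij}\in\mathbf F_q^*$ with this pattern.

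*Proof.* Let $G=GL_d(\mathbf F_q)$. Each $C_i(\mathbf F_q)$ is a single class of $G$. Its size is a polynomial in $q$ determined by the pattern. Frobenius' formula gives
$$|\mathcal M(C)(\mathbf F_q)|=\frac{\prod|C_i(\mathbf F_q)|}{|G|}\sum_{\chi\in\operatorname{Irr}G}\chi(1)^{2-k}\prod_i\chi(C_i).$$

We recall Green's description of $\operatorname{Irr}G$, valid for all $q$ ([G]; see [M, Ch. IV], [LS]). A character $\chi$ is given by a separated tuple $(\theta_j)$ and nonempty partitions $\nu_j$ with $\sum f_j|\nu_j|=d$. These data are unique up to reordering and up to conjugating the $\theta_j$. Let $\omega$ be the multiset of pairs $(f_j,\nu_j)$. Then the following hold.

(i) The degree $\chi(1)$ is a polynomial in $q$ depending only on $\omega$.

(ii) The character $\chi$ is a rational linear combination of Deligne–Lusztig characters $R_T^\theta$, indexed by tuples of partitions $\rho_j$ of $|\nu_j|$. Here $T=\prod_{j,l}\mathbf F^*_{q^{f_j\rho_{jl}}}$, and on the factor $(j,l)$ the character $\theta$ is $\theta_j$ composed with the norm. The coefficients depend only on $\omega$ and the $\rho_j$.

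(iii) Let $g$ have all its eigenvalues in $\mathbf F_q$. Then $R_T^\theta(g)=\sum_\tau Q_\tau(q)\theta(\tau)$, where $\tau$ runs over the elements of $T$ with the same characteristic polynomial as $g$ [DL, Theorem 4.2]. Such a $\tau$ assigns an eigenvalue of $g$ to each factor of $T$. The factor $Q_\tau$ is a product of Green polynomials, determined by this assignment and the Jordan block sizes of $g$.

In (iii) we have $\theta(\tau)=\prod_j\theta_j(\prod_l\tau_{jl}^{\rho_{jl}})$. Consequently
$$\chi(C_i)=\sum_E c_E(q)\prod_j\theta_j\Big(\prod_\lambda\lambda^{E_{j\lambda}}\Big).$$
Here $\lambda$ runs over the distinct eigenvalues of $C_i$. The $E$ are nonnegative integer matrices for which $\sum_jf_jE_{j\lambda}$ is the algebraic multiplicity of $\lambda$. The polynomial $c_E$ depends only on $E$, $\omega$, $i$ and the pattern.

Multiply these expressions and sum over the $\chi$ with given $\omega$. The number of separated tuples giving one $\chi$ depends only on $\omega$. So we obtain a linear combination of sums $S(f;z)$, whose coefficients are polynomials in $q$ determined by $\omega$ and the pattern. In each of these sums, a monomial $\prod z_j^{c_j}$ with $0\le c_j\le f_j$ has the form $\xi^b$ with $0\le b_{il}\le d$. Lemma 2.2 finishes the proof. ∎

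**Corollary** For any $K$ and $\phi$, the varieties $\mathcal M(C)$ and $\mathcal M(C^\phi)$ are either both empty, or they have the same dimension and the same number of components of that dimension.

*Proof.* Let $D\subset K$ be the ring generated by the $\xi_{ij}^{\pm1}$, the inverses of the nonzero differences $\xi_{ij}-\xi_{il}$, and the inverses of the nonzero elements $\xi^b-1$ with $0\le b_{ij}\le d$. The rank conditions of 1.1 and the equation $g_1\cdots g_k=1$ define a scheme of finite type over $D$. Its geometric fibers are the varieties $\mathcal M$ of the specialized data, and these all have the same pattern.

Over a dense open subset of $\operatorname{Spec}D$, the geometric fibers are all empty, or they have constant dimension and a constant number of components of that dimension [EGA, §§9.5, 9.7]. Choose a closed point in this subset. Its residue field is a finite field $\mathbf F_q$, and the fiber has $R(q^l)$ points over $\mathbf F_{q^l}$.

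Hence $\mathcal M(C)$ is empty exactly when $R=0$. Otherwise, let $l$ run over sufficiently divisible integers. The Lang–Weil estimate shows that the dimension is $\deg R$, and that the number of components of this dimension is the leading coefficient of $R$. The same argument applies to $C^\phi$, which has the same pattern and so the same $R$. ∎

**2.4.** It remains to bound the set of reducible solutions. In characteristic 0 this is [CS, Theorem 1.11], proved by the method of top-types from [CB2]. We give that argument in a form which is valid in any characteristic.

Let $\Lambda$ be the multiplicative preprojective algebra attached to $\xi$ in [CS]. A $\Lambda$-module consists of vector spaces $V_0$ and $V_{ij}$, where $V_{i0}=V_0$ and $V_{iw_i}=0$, and of maps $u_{ij}:V_{ij}\to V_{i,j-1}$ and $v_{ij}:V_{i,j-1}\to V_{ij}$. The maps $1+u_{ij}v_{ij}$ must be invertible, and
$$\prod_{i=1}^k\xi_{i1}(1+u_{i1}v_{i1})=1,\qquad \xi_{ij}(1+v_{ij}u_{ij})=\xi_{i,j+1}(1+u_{i,j+1}v_{i,j+1}).$$
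The dimension vector of the module is the array whose coefficients are the dimensions of these spaces.

Let $\operatorname{Rep}(\beta)$ be the variety of module structures with dimension vector $\beta$. It is acted on by $GL(\beta)=\prod GL_{\beta_v}$, whose dimension we denote by $g(\beta)$. We write hom and ext for the dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}^1$. The following facts are proved in [CS, 1.5, 1.6, 1.8, 1.10] without restriction on the characteristic.

(i) The dimension vector $\beta$ of a simple module is a positive root with $\xi^\beta=1$.

(ii) $\operatorname{ext}(M,M')=\hom(M,M')+\hom(M',M)-(\dim M,\dim M')$.

(iii) Each component of $\operatorname{Rep}(\beta)$ has dimension at least $g(\beta)-1+2p(\beta)$. The open set of simple modules is empty or has exactly this dimension.

**Lemma** Let $S_1,\dots,S_l$ be pairwise nonisomorphic simple modules with dimension vectors $\beta_1,\dots,\beta_l$. The points of $\operatorname{Rep}(\alpha)$ whose set of composition factors is $\{S_1,\dots,S_l\}$ form a set of dimension at most
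$$g(\alpha)-1+p(\alpha)-\sum_t p(\beta_t).$$

*Proof.* For simple $T$, the evaluation map $M\to T^{\hom(M,T)}$ is onto. Hence every module has a filtration $0=M_0\subset\dots\subset M_h=M$ with
$$M_s/M_{s-1}\cong T_s^{c_s},\qquad T_s\text{ simple},\qquad c_s=\hom(M_s,T_s)\geq 1.$$
Only finitely many sequences $(T_s,c_s)$ can occur, and we fix one. Put $\alpha_s=\dim M_s$ and $p_s=p(\dim T_s)$. Let $Z_s\subset\operatorname{Rep}(\alpha_s)$ consist of the modules having such a filtration for the first $s$ terms of the sequence. This set, like the others below, is constructible by Chevalley's theorem.

Put $z_s=c_r$ if $p_s>0$ and $r$ is the last index before $s$ with $T_r=T_s$. Put $z_s=0$ if $p_s=0$ or there is no such index. We claim that
$$\hom(M_{s-1},T_s)\le z_s.$$
If $r$ does not exist, then $T_s$ is not a composition factor of $M_{s-1}$. If $r$ exists, then restriction to $M_r$ is injective on $\operatorname{Hom}(M_{s-1},T_s)$. If $p_s=0$, then $\operatorname{ext}(T_s,T_s)=0$ by (ii). In that case a map $M_{s-1}\to T_s$ extends to $M_s$, and so it vanishes by the definition of $c_s$. This proves the claim.

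Write $T=T_s^{c_s}$, $\tau=\dim T$, $\nu=\alpha_{s-1}$ and $D=\sum_v\tau_v\nu_v$. Let $Z'$ be the set of block upper triangular points of $\operatorname{Rep}(\alpha_s)$ whose lower block is a fixed realization of $T$, and whose upper block is some $M'\in Z_{s-1}$ with $\hom(M',T_s)\le z_s$. For fixed $M'$, the off-diagonal blocks form the space of cocycles for $\operatorname{Ext}^1(T,M')$. By (ii), its dimension is
$$D-\hom(T,M')+\operatorname{ext}(T,M')\le D+c_sz_s-(\tau,\nu).$$

The set $Z'$ is stable under the block triangular group with diagonal part $GL(\nu)\times\operatorname{Aut}T$, which has dimension $g(\nu)+D+c_s^2$. The $GL(\alpha_s)$-translates of $Z'$ cover $Z_s$. Therefore
$$\dim Z_s-g(\alpha_s)\le\dim Z_{s-1}-g(\nu)+c_sz_s-(\tau,\nu)-c_s^2 .$$
Add the identity $\frac12(\alpha_s,\alpha_s)=\frac12(\nu,\nu)+(\tau,\nu)+c_s^2(1-p_s)$ and sum over $s$. This gives
$$\dim Z_h\le g(\alpha)-1+p(\alpha)+\sum_s(c_sz_s-p_sc_s^2).$$

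Let $a_1,\dots,a_u$ be the successive values of $c_s$ with $T_s=S_t$. They contribute 0 to the last sum if $p(\beta_t)=0$. Otherwise they contribute $\sum a_ia_{i+1}-p(\beta_t)\sum a_i^2$. This is at most $-p(\beta_t)$, because $\sum a_i^2-\sum a_ia_{i+1}\ge\frac12(a_1^2+a_u^2)\ge1$. ∎

**2.5. Proposition** If $\alpha\in\Sigma_\xi$, then $\mathcal S(C)$ is dense in $\mathcal M(C)$.

*Proof.* Fix a decomposition $\alpha=\sum k_t\beta_t$ into dimension vectors of simple modules, with $k_t\ge1$ and $\sum k_t\ge2$. Consider the tuples $(M,S_1,\dots,S_l)$ in $\operatorname{Rep}(\alpha)\times\prod\operatorname{Rep}(\beta_t)$ such that the $S_t$ are pairwise nonisomorphic simple modules, and $S_t$ occurs $k_t$ times in $M$. By Lemma 2.4 and 2.4(iii), they form a set of dimension at most
$$g(\alpha)-1+p(\alpha)+\sum_t\big(g(\beta_t)-1+p(\beta_t)\big).$$
The nonempty fibers of the projection to $M$ contain products of orbits, of dimension $\sum(g(\beta_t)-1)$. So the image has dimension at most $g(\alpha)-1+p(\alpha)+\sum p(\beta_t)$. By 2.4(i) and the definition of $\Sigma_\xi$, this is less than $g(\alpha)-1+2p(\alpha)$. There are finitely many decompositions, so by 2.4(iii) the simple modules are dense in $\operatorname{Rep}(\alpha)$.

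Let $U\subset\operatorname{Rep}(\alpha)$ be the open set where all $u_{ij}$ are injective and all $v_{ij}$ are surjective. For a point of $U$, regard the $u_{ij}$ as inclusions and put $g_i=\xi_{i1}(1+u_{i1}v_{i1})$. The relations show inductively that $v_{ij}$ is the restriction of $\xi_{ij}^{-1}g_i-1$. Hence $V_{ij}$ is the image of $(g_i-\xi_{i1})\cdots(g_i-\xi_{ij})$, and $g_i\in C_i$. Conversely, these formulas construct a point of $U$ from any element of $\mathcal M(C)$. We thus have a surjective morphism $U\to\mathcal M(C)$.

A subspace $V'$ invariant under all $g_i$ gives a submodule, with spaces $(g_i-\xi_{i1})\cdots(g_i-\xi_{ij})V'$. So the simple modules in $U$, which are dense, map into $\mathcal S(C)$. ∎

**2.6. Theorem** Let $C_1,\dots,C_k$ be conjugacy classes in $GL_d(K)$, where $K$ is any algebraically closed field. There is an irreducible solution of $g_1\cdots g_k=1$ with $g_i\in C_i$ if and only if $\alpha\in\Sigma_\xi$. In this case $\mathcal S(C)$ is a smooth irreducible variety of dimension $d^2-1+2p(\alpha)$.

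*Proof.* Necessity is Proposition 2.1. Let $\alpha\in\Sigma_\xi$, and choose $\phi$ as in 2.1. By 1.3, $\mathcal S(C^\phi)$ is nonempty and irreducible. By Proposition 2.5, so is $\mathcal M(C^\phi)$. Corollary 2.3 now shows that $\mathcal M(C)$ is nonempty and has just one component of maximal dimension.

By Proposition 2.5 and Corollary 1.4, the open subset $\mathcal S(C)$ is dense in $\mathcal M(C)$, smooth, and of pure dimension $d^2-1+2p(\alpha)$. Hence there are no other components. ∎

## 3. Representations of $B_3$ of arbitrary dimension

**3.1.** Let $d\ge2$. Fix $\delta,\lambda_1,\dots,\lambda_d\in K^*$ and a type $(n;m)$. The $\lambda_a$ need not be distinct. In view of (1.1), we take $k=3$ and
$$\xi=(y_1^{-1},y_2^{-1};\ x_1,x_2,x_3;\ \lambda_1,\dots,\lambda_d),\qquad\alpha=(n;m;1^d).$$
The row $1^d=(1,\dots,1)$ describes the *regular* matrices with eigenvalues $\lambda_a$, those with one Jordan block for each distinct eigenvalue. Put
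$$N=2p(\alpha)=d^2-d+2-n_1^2-n_2^2-m_1^2-m_2^2-m_3^2 .$$

We call the type *admissible* if $n_i+m_j\le d$ for all $i,j$ and, when $d\ge3$, all $m_j$ are positive. We call it *rigid* if, up to order within $n$ and within $m$, it is one of
$$(1,1;1,1,0),\quad(l,l;\,l,l-1,1)\ \ (l\ge2),\quad(l+1,l;\,l,l,1)\ \ (l\ge1),\quad(4,2;2,2,2).$$
The rigid types are admissible and have $N=0$. An admissible type satisfies $\max m_j\le\min n_i\le d/2$. It follows that it is rigid exactly when some $m_j\le1$ or some $n_i\le2$.

**Lemma** The array $\alpha$ is a root if and only if the type is admissible. In this case there is a sequence of simple reflections, each lowering the height, which carries $\alpha$ either to $\epsilon_0$ or to an array $(\tilde n;\tilde m;1^f,0^{d-f})$ with nonincreasing rows and $\tilde n_1+\tilde m_1<f$.

*Proof.* If $\alpha$ is a root, then $n_i+m_j\le d$ by Lemma 1.2(c). If moreover some $m_j=0$, the other four entries of the type equal $d/2$. Then $(\alpha,\alpha)=d$, so $d=2$.

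Conversely, let the type be admissible. We can make the rows nonincreasing by reflections which lower the height. If $n_1+m_1<d$, then $\alpha$ lies in the fundamental region and we are done. Otherwise $(\alpha,\epsilon_0)=1$ and
$$s_0\alpha=(n_1-1,n_2;\ m_1-1,m_2,m_3;\ 0,1^{d-1}).$$
For $d=2$, sorting the rows gives $\epsilon_0$. For $d\ge3$ the new type is admissible in dimension $d-1$. Indeed, $n_2+m_2=d$ would force $m_1=m_2=d/2$ and $m_3=0$, and we have $m_1\ge2$ when $d\ge4$. We conclude by induction. ∎

**3.2. Lemma** Let $\alpha=(n;m;1^d)$ have nonincreasing rows, with $n_1+m_1<d$. If $\alpha$ is a sum of $h\ge2$ positive roots $\beta_t$, then $p(\alpha)>\sum p(\beta_t)$.

*Proof.* We have
$$2p(\alpha)-2\sum p(\beta_t)=2-2h-\sum(\beta_t,\alpha-\beta_t).$$
So it suffices to prove $(\beta,\gamma)\le-2$ whenever $\alpha=\beta+\gamma$, where $\beta$ and $\gamma$ are nonzero with nonnegative coefficients. We may assume $r=|\beta|\le d/2$. Note that $(\alpha,\epsilon_v)\le0$ for all $v$. Also $d\ge6$, since $n_1+m_1\ge5d/6$.

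If $r\le1$, then $(\beta,\beta)\ge2$ by the definition of the form. Hence $(\beta,\gamma)=(\alpha,\beta)-(\beta,\beta)\le-2$.

Let $r\ge2$, and put $t_v=\beta_v/\alpha_v\in[0,1]$ on the support of $\alpha$. Expanding both sides verifies the identity
$$-(\beta,\gamma)=-\sum_v(\alpha,\epsilon_v)\,\alpha_vt_v(1-t_v)+\sum_{\text{edges }uv}\alpha_u\alpha_v(t_u-t_v)^2,$$
which goes back to Kac [Kc]. Every vertex and every edge contributes a nonnegative amount, and we keep only the edges of the third leg.

Along this leg, up to the center, the coefficients of $\alpha$ are $1,2,\dots,d$. Let $b_1,\dots,b_d=r$ be those of $\beta$, and put $b_0=0$. These edges contribute
$$\sum_{j=2}^d\Big((b_j-b_{j-1})^2-\frac{b_j^2}{j}+\frac{b_{j-1}^2}{j-1}\Big)=\sum_{j=1}^d(b_j-b_{j-1})^2-\frac{r^2}d\ \ge\ r-\frac{r^2}d\ >\ 1 .$$
As $(\beta,\gamma)$ is an integer, the claim follows. ∎

**3.3.** We consider the following conditions, where $a,b,c$ run over distinct indices.

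(0) $\lambda_1\cdots\lambda_d\;x_1^{m_1}x_2^{m_2}x_3^{m_3}=y_1^{n_1}y_2^{n_2}$.

(1) $\lambda_a\ne y_i/x_j$ whenever $n_i+m_j=d$.

(2) $\lambda_a\lambda_b\ne-x_j$ whenever $m_j=1$ and $d\ge3$.

(3) $\lambda_a\lambda_b\lambda_c\ne y_i$ whenever $n_i=2$ and $d=6$.

**Proposition** We have $\alpha\in\Sigma_\xi$ if and only if the type is admissible and (0)–(3) hold.

*Proof.* The arrays in the following table are real roots, by Lemma 1.2(b) and by Lemma 3.1 for dimensions 2 and 3. The last column uses $y_1y_2=-\delta$ and $x_1x_2x_3=\delta$.

| $\beta$ | $(\alpha,\beta)$ | $\xi^\beta$ |
|---|---|---|
| $(e_i;\ e_j;\ e_a)$ | $n_i+m_j+1-d$ | $\lambda_ax_j/y_i$ |
| $(1,1;\ (1,1,1)-e_j;\ e_a+e_b)$ | $2-m_j$ | $-\lambda_a\lambda_b/x_j$ |
| $((2,2)-e_i;\ 1,1,1;\ e_a+e_b+e_c)$ | $3-n_i$ | $\lambda_a\lambda_b\lambda_c/y_i$ |

Call such a root *critical* if it satisfies the hypothesis of (1), (2) or (3), respectively. A critical root has rank less than $d$, and $(\alpha,\beta)=1$. Conditions (1)–(3) say that $\xi^\beta\ne1$ for all critical $\beta$, and (0) says that $\xi^\alpha=1$.

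Let $\alpha\in\Sigma_\xi$. Then (0) holds, and the type is admissible by Lemma 3.1. If $\beta$ is critical, then $\alpha-\beta$ is the reflection of $\alpha$ in $\beta$. So it is a positive root, and $p(\alpha)=p(\alpha-\beta)+p(\beta)$. This forces $\xi^\beta\ne1$.

Conversely, assume that the type is admissible and that (0)–(3) hold. We may take $n$ and $m$ nonincreasing. Suppose that $\alpha$ is a sum of $h\ge2$ positive roots $\beta_t$ with $\xi^{\beta_t}=1$. None of them is critical. By Lemma 1.2 and the table,
$$(\alpha,\beta)\le0\quad\text{for every noncritical positive root }\beta\text{ of rank}\le1 .\tag{$*$}$$
Below we write $\beta=(n';m';\mu')$ and $r=|\beta|$.

*Case 1: the type is not rigid.* Then all $m_j\ge2$ and all $n_i\ge3$. Let $\beta$ be a root with $r\ge2$, and let $c=n_i'$ be the smaller entry of $n'$. Direct expansion gives
$$(\alpha,\beta)=(r-2c)(3-n_i)+\sum_j(c-m_j')(2-m_j).$$
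By Lemma 1.2(c) we have $m_j'\le c$, so $(\alpha,\beta)\le0$. In particular $(\alpha,\alpha)\le0$, that is, $N\ge2$. Together with $(*)$, we get $(\alpha,\beta_t)\le0$ for all $t$.

If $s_v$ lowers the height of $\alpha$, then $(\alpha,\epsilon_v)>0$, so no $\beta_t$ equals $\epsilon_v$. Hence $s_v\alpha=\sum s_v\beta_t$ is again a sum of positive roots, with the same scalar products. We repeat this along the sequence of Lemma 3.1. That sequence cannot end at $\epsilon_0$, because $(\alpha,\alpha)\le0$. After deleting the trailing zeros of the third row, Lemma 3.2 gives $p(\alpha)>\sum p(\beta_t)$.

*Case 2: the type is rigid.* We show that no such decomposition exists. Choose a vertex $v$ as follows:

- for $d=2$, the center, where $\alpha_v=2$;
- for $m_3=1$, the end of the second leg, where $\alpha_v=m_3=1$;
- for $(4,2;2,2,2)$, the vertex of the first leg, where $\alpha_v=n_2=2$.

Deleting $v$ leaves Dynkin diagrams of type $A$ or $D$. We claim that $(\alpha,\beta)\le0$ for every noncritical positive root $\beta$ with $\beta_v<\alpha_v$. By $(*)$ we may assume $r\ge2$, which already settles $d=2$.

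Let $m_3=1$, so that $m_3'=0$. Lemma 1.2(c) gives $n_1'=n_2'=m_1'=m_2'=r/2$. Then $2\ge(\beta,\beta)=\sum(\mu_a')^2\ge r$. So $r=2$ and $\mu'=e_a+e_b$, which makes $\beta$ critical.

For the type $(4,2;2,2,2)$ we have $m_j'\le n_2'\le1$. So $n_2'=1$ and $r\le3$, and one computes $(\alpha,\beta)=r-2$. If $r=3$, then $2\ge(\beta,\beta)=\sum(\mu_a')^2-1$. This gives $\mu'=e_a+e_b+e_c$, which again makes $\beta$ critical. The claim is proved.

Since $\sum(\alpha,\beta_t)=(\alpha,\alpha)=2$, some summand, say $\beta_1$, has coefficient $\alpha_v$ at $v$. All other summands vanish at $v$. Their sum $\gamma$ therefore satisfies $(\alpha,\gamma)\le0$ and $(\gamma,\gamma)>0$. But then
$$(\beta_1,\beta_1)=2-2(\alpha,\gamma)+(\gamma,\gamma)>2,$$
which is impossible for a root. ∎

**3.4. Main theorem** Let $K$ be an algebraically closed field of any characteristic, and let $d\ge2$. Fix $\delta,\lambda_1,\dots,\lambda_d\in K^*$ and a type $(n;m)$. Let $\mathcal V$ be the variety of pairs $(A,B)$ which define a simple representation of $B_3$ of this type, with central scalar $\delta$, such that $A$ has characteristic polynomial $\prod(t-\lambda_a)$.

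(a) $\mathcal V$ is nonempty if and only if the type is admissible and conditions (0)–(3) of 3.3 hold.

(b) In this case $\mathcal V$ is smooth and irreducible of dimension $d^2-1+N$, and $A$ is regular on a dense open subset. If the type is rigid, $\mathcal V$ is a single equivalence class. Otherwise the equivalence classes depend on $N\ge2$ parameters.

(c) Prescribe in addition the Jordan form of $A$, with multiplicities $\mu$ relative to $\lambda_1,\dots,\lambda_d$. This form occurs in $\mathcal V$ if and only if $(n;m;\mu)\in\Sigma_\xi$. It then occurs on a smooth irreducible subvariety of dimension $d^2-1+2p(n;m;\mu)$.

*Proof.* Part (c) is Theorem 2.6 applied to (1.1).

Consider the irreducible pairs $(X,Y)$ in the classes given by $\delta$ and the type. By Corollary 1.4, the map $(X,Y)\mapsto X^{-1}Y$ to the matrices of the appropriate determinant is smooth. The variety $\mathcal V$ is the preimage of the set $F$ of matrices with characteristic polynomial $\prod(t-\lambda_a)$. Hence $\mathcal V\to F$ is an open map. The regular matrices form a dense open class in $F$, so their preimage $\mathcal V^0$ is dense and open in $\mathcal V$.

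Now (c), with $\mu=1^d$, and Proposition 3.3 give (a). They also show that $\mathcal V$ is irreducible of dimension $d^2-1+N$, and that it is smooth along $\mathcal V^0$. The smoothness asserted in (b) refers to this open subset only: $\mathcal V$ is smooth over $F$, which is singular at the nonregular matrices.

Every equivalence class is an orbit of dimension $d^2-1$. For a rigid type, $N=0$, so every orbit is dense and there is only one. For the other types, $N\ge2$ by Case 1 of 3.3. ∎

**Corollary** (a) Let $d=11$ or $d\ge13$. There is a simple $B_3$-module with eigenvalues $\lambda_1,\dots,\lambda_d$ and central scalar $\delta$ if and only if $(\lambda_1\cdots\lambda_d)^6=\delta^d$.

(b) Let $d\ge8$. If there is a simple module with given eigenvalues and $\delta$, then there are infinitely many inequivalent ones.

*Proof.* Call a type *free* if $\max n_i+\max m_j<d$. Then every $m_j\le\min n_i-1\le d/2-1$, so all $m_j\ge2$ and all $n_i\ge3$. A free type is thus admissible and not rigid, and (1)–(3) are vacuous for it.

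(a) Necessity follows from the sixth power of (0). Conversely, put $\Delta=\prod\lambda_a$. Then $\Delta^3$ is a square root of $\delta^d$, and $\Delta^2$ is a cube root of $\delta^d$.

Every square root of $\delta^d$ equals $y_1^{n_1}y_2^{n_2}$ for some $n$ with $\max n_i\le\lfloor d/2\rfloor+1$. Every cube root equals $\prod x_j^{m_j}$ for some $m$ with $\max m_j\le\lfloor d/3\rfloor+1$. For the latter, use the rearrangements of $(l,l,l)$ and $(l+1,l,l-1)$, of $(l+1,l,l)$, or of $(l+1,l+1,l)$, according to $d$ modulo 3. Since $\Delta=\Delta^3/\Delta^2$, we obtain a type satisfying (0). It is free, because $\lfloor d/2\rfloor+\lfloor d/3\rfloor+2<d$ for the stated $d$.

(b) By the theorem, we need only treat a module of rigid type $(l,l;l,l-1,1)$ or $(l+1,l;l,l,1)$ with $l\ge4$. Replace $m$ by $(m_1-1,m_2-1,3)$, rearranged if $\operatorname{char}K=3$. The new type is free. It still satisfies (0), because $x_3^2=x_1x_2$. ∎

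**3.5. The exceptional spectra for $B_3$ and $PSL(2,\mathbf Z)$.** Multiplying $A$ and $B$ by a scalar, we can assume $\delta=1$. The representation then factors through $PSL(2,\mathbf Z)$. Let $\operatorname{char}K\neq2,3$, and let $\omega$ be a primitive cube root of 1. Put $E=\{\lambda_1,\dots,\lambda_d\}$ and $\Delta=\prod\lambda_a$. As before, $a,b,c$ denote distinct indices.

**Proposition** Let $d\ge6$ and $\Delta^6=1$. A simple module with eigenvalues $\lambda_a$ and $\delta=1$ fails to exist in exactly the following cases.

| $d$ | $\Delta$ | condition on the eigenvalues |
|---|---|---|
| 6 | of order 3 | none |
| 6 | of order 6 | for each $x$ with $x^3=1$, some $\lambda_a^2=x$ or some $\lambda_a\lambda_b=\Delta x$ |
| 6 | $\Delta=1$ | for each $y=\pm1$, some $\lambda_a^3=y$ or some $\lambda_a\lambda_b\lambda_c=-y$ |
| 7 | any | $-\Delta\in E$, and either $E$ meets $\{-\omega\Delta,-\omega^2\Delta\}$ or some $\lambda_a\lambda_b=-\Delta^2$ |
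| 8 | $\Delta^3=-1$ | for each $y=\pm1$, $E$ meets $\{y\omega\Delta^2,y\omega^2\Delta^2\}$ |
| 9 | $\Delta^2\ne1$ | $E$ contains $\Delta$, $\omega\Delta$ and $\omega^2\Delta$ |
| 10 | $\Delta^3=1$ | for each $y=\pm1$, $E$ contains $y\Delta$ and meets $\{y\omega\Delta,y\omega^2\Delta\}$ |
| 12 | of order 6 | $E$ contains all sixth roots of 1 |

*Proof.* By Corollary 3.4(a), only the listed dimensions need attention. For $d=6,8,9,10,12$, the free types realize respectively $\Delta=-1$, $\Delta^3=1$, $\Delta^2=1$, $\Delta^3=-1$, and all $\Delta$ not of order 6. For $d=7$ there is no free type.

For the remaining $\Delta$ we list the admissible types, with the value of $\Delta$ given by (0). The labeling of the $y_i$ and $x_j$ is arbitrary.

- $d=6$: $(3,3;3,2,1)$ with $\Delta=-x_3/x_1$, and $(4,2;2,2,2)$ with $\Delta=1$.
- $d=7$: $(4,3;2,2,3)$ and $(4,3;3,3,1)$, both with $\Delta=-y_1/x_3$.
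- $d=8$: $(5,3;3,3,2)$ with $\Delta=-x_3$.
- $d=9$: $(5,4;4,3,2)$ with $\Delta=y_1x_3/x_1$.
- $d=10$: $(6,4;3,3,4)$ and $(6,4;4,4,2)$, both with $\Delta=1/x_3$.
- $d=12$: $(7,5;5,4,3)$ with $\Delta=-x_3/x_1$.

Each line of the table says that one of (1)–(3) fails for every type and labeling which gives $\Delta$. ∎

Exceptions occur in each listed dimension, so the range in Corollary 3.4(a) cannot be enlarged. For $d=7$, take $\lambda_1=-\Delta$, and let the other eigenvalues be general subject to $\prod\lambda_a=\Delta$. Then only the rigid type $(4,3;3,3,1)$ survives, and there is exactly one simple module. So the bound in Corollary 3.4(b) is sharp as well.

**3.6. Remarks** 1. For $d\le5$ every admissible type is rigid, and Theorem 3.4 specializes to the main theorem of [TW]. For the type $(2,2;2,1,1)$, put $\gamma^2=-x_1$. Conditions (1) and (2) then become $\lambda_a^2+\gamma^2\ne0$ and $\gamma^2+\lambda_a\lambda_b+\lambda_c\lambda_e\ne0$, where $\{a,b,c,e\}=\{1,2,3,4\}$. For $(3,2;2,2,1)$, put $\gamma=y_1/x_3$. They become $\gamma^2+\gamma\lambda_a+\lambda_a^2\ne0$ and $\gamma^2+\lambda_a\lambda_b\ne0$. These are the factors of the polynomials $Q_{rs}^{(d)}$ of Tuba and Wenzl. Unlike their method, ours does not produce explicit matrices.

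2. Westbury [Ws] found the inequalities on types, and the dimensions of the parameter spaces, by means of quivers. Le Bruyn [L] parametrized dense subsets of these spaces. In those works the eigenvalues of $\sigma_1$ are not prescribed.

3. Over $\mathbf C$ and for generic eigenvalues, Simpson [Si] solved the Deligne–Simpson problem when one class has distinct eigenvalues; see [Ko] for later work on generic eigenvalues. Our rigid types are Simpson's even and odd families and his extra case. For these types over $\mathbf C$, conditions for irreducibility can also be obtained from Katz's algorithm [K] and from Oshima's work on the associated differential equations [O].

4. The criterion $\alpha\in\Sigma_\xi$ was conjectured by Crawley-Boevey [CB3]. Its necessity over $\mathbf C$ has further proofs in [Sh1] and [H]. For $K=\mathbf C$, Theorem 3.4(c) is a special case of the results quoted in 1.3. Shu's theorem [Sh2] enters our proofs only through the assertions of irreducibility and uniqueness. Lemma 3.2 could also be extracted from the analysis of the fundamental region in [CB1].

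5. Counting points of character varieties with Green's characters is the method of Hausel, Letellier and Rodriguez-Villegas [HLR]. Scognamiglio [Sc] extended it to nongeneric semisimple classes. They compute the count in order to study complex varieties. In 2.3 the information goes from $\mathbf C$ to positive characteristic, and the count is never evaluated.
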